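\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{note}[equation]{Note}
\newenvironment{roenumerate}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}

\newcommand{\dfn}{\textbf}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[The length of real projective spaces]
{The length of real projective spaces: layers, ghosts and height two}
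\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ghost-length of $\RP^n$ grows linearly with $n$. At the prime
$2$ it lies between $3n/20$ and $3n/16$, up to small additive constants. The
earlier bounds, due to Christensen and Vakil, were of order $(\log n)^2$ from
below and $\floor{n/4}+2$ from above. We find that the latter is too large for
every $n\geq 20$, and we calculate the length for $20\leq n\leq 27$. The upper
bound comes from a new order in which to attach the cells. The lower bound comes
from a refinement of the ghost lemma for an operation in Morava $E$-theory of
height two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a spectrum. If we assemble $X$ from spheres, we may attach many cells
at once, and it is natural to count the number of rounds that are needed. The
\dfn{length} $\len X$ is the least $k$ for which $X$ is a retract of the last
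term of a sequence $0=X_0\to X_1\to\cdots\to X_k$ whose successive cofibres are
wedges of spheres. A \dfn{ghost} is a map that is zero on homotopy groups. The
basic theorem of Christensen~\cite[Theorems~1.1 and~3.5]{C}, now often called
the ghost lemma, implies that $\len X\leq k$ exactly when every composite of $k$
ghosts with source $X$ vanishes.

The main calculation that~\cite{C} makes with this theorem concerns $\RP^n$,
localized at the prime~$2$. (All spectra below are $2$-local.) It is shown there
that
\[
\len\RP^n\leq\floor{n/4}+2,
\]
with equality for $2\leq n\leq19$. The lower bounds use Steenrod squares as
ghosts. Vakil~\cite{V} found the longest chains of squares in the cohomology of
$\RP^n$, and their length is of order $(\log n)^2$. Christensen improved this by
a factor of at most two, using the solution of the Hopf invariant one problem. We
know of no later improvement of either bound. The order of growth was thus left
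open, as was the possibility that $\floor{n/4}+2$ is the exact answer for all
$n\geq2$. Our main result settles both points.

\begin{thm}\label{th:main}
Let $n\geq1$ and $q=\floor{n/4}$. Then
\[
\frac{3q}{5}\;\leq\;\len\RP^n\;\leq\;\Bigl\lfloor\frac{3q}{4}\Bigr\rfloor+3 .
\]
\end{thm}

For instance, \cite{C} places the length of $\RP^{2^{20}}$ between $264$ and
$262146$, and Theorem~\ref{th:main} places it between $157287$ and $196611$.
Asymptotically our two bounds differ by a factor of $5/4$. We do not determine
the exact constant.

\begin{cor}\label{co:small}
The equality $\len\RP^n=\floor{n/4}+2$ fails for every $n\geq20$. The length of
$\RP^n$ is $6$ for $20\leq n\leq23$ and is $7$ for $24\leq n\leq27$.
\end{cor}

Section~\ref{se:layers} collects some facts about spectra built in layers. In
Section~\ref{se:upper} we prove the upper bound and Corollary~\ref{co:small}. We
start from the cofibre sequence of Mahowald that is used in~\cite{C}, and save
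one layer in every sixteen dimensions by using the vanishing of the $5$-stem.

The remaining sections prove the lower bound. Let $F$ be the mod~$2$ reduction
of Morava $E$-theory of height two, and let $v$ be multiplication by $v_1$
on~$F$.

\begin{thm}\label{th:theta}
There is a map $\theta\colon F\to F$, commuting with $v$, with the following
properties.
\begin{roenumerate}
\item If $X$ is a finite spectrum of length at most $k$, then $v^{\floor{5k/3}}$
annihilates the kernel of $\theta$ on $F^*X$.
\item There is a class $w\in F^*\RP^\infty$ such that $\theta w=0$ and such that
$v^{q-1}w$ is non-zero on $\RP^{4q}$ for every $q\geq1$.
\end{roenumerate}
\end{thm}

We construct $\theta$ and $w$ in Section~\ref{se:theta}, using a commutator of
two linear combinations of elements of the Morava stabilizer group. On the
cofibre of $\theta$, the least power of $v$ which is a ghost is $v^5$. So the
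ghost lemma gives part~(i) with the exponent $5k$, and this is already enough
for linear growth. In Section~\ref{se:lower} we gain a factor of three over the
ghost lemma by following a class through three layers at a time.

Automorphisms of formal groups have also been used by Ma and Xu~\cite{MX} to
produce long composites of ghosts. They use multiplication by integers, and
their ghosts live in categories of comodules and of motivic spectra. Equivariant
examples are given in~\cite{MSXZ}. We do not rely on these results.

\section{Layers}\label{se:layers}

In this section we replace a finite spectrum of length $k$ by a convenient cell
complex, and we describe the cohomology of such a complex when $k$ is two or
three.

\begin{defn}
A \dfn{$k$-layer complex} is a finite CW-spectrum $X$ with subcomplexes
$0=X_0\subseteq\cdots\subseteq X_k=X$ such that every cell of $X_i$ is attached
to $X_{i-1}$. Its \dfn{layers} are the wedges of spheres $L_i=X_i/X_{i-1}$,
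which may be zero. It is \dfn{reduced} if each connecting map
$L_{i+1}\to\Sigma L_i$ is zero in mod~$2$ homology. A three-layer complex
\dfn{has even ends} if all cells of $L_1$ and $L_3$ have even dimension.
\end{defn}

By cellular approximation, any sequence $0=X_0\to\cdots\to X_k$ whose cofibres
are finite wedges of spheres is equivalent to one of this kind. If $X$ is
reduced, then so is each $X_j/X_i$.

\begin{lemma}\label{le:reduced}
A finite spectrum of length at most $k$ is a retract of a reduced $k$-layer
complex.
\end{lemma}

\begin{proof}
By~\cite[Proposition~2.2.4]{BV}, a compact object which is a retract of an object
built in $k$ steps from sums of shifts of a compact object is also a retract of
one built in $k$ steps from finite such sums. So our spectrum is a retract of a
$k$-layer complex $X$. Among the $k$-layer complexes equivalent to $X$, take one
with the fewest cells.

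Suppose that $\kappa\colon\Sigma^{-1}L_{i+1}\to L_i$ is non-zero in mod~$2$
homology. Then one of its matrix entries is an equivalence of spheres. Row and
column operations split this entry off, leaving a map
$\Sigma^{-1}L'_{i+1}\to L'_i$ of smaller wedges with the same cofibre
$X_{i+1}/X_{i-1}$. Replace $X_i$ by the fibre of $X_{i+1}\to L'_{i+1}$. By the
octahedral axiom, this replaces the layers $L_i$ and $L_{i+1}$ by $L'_i$ and
$L'_{i+1}$, contradicting minimality.
\end{proof}

Call a spectrum $J$ \dfn{admissible} if $\pi_*J$ is concentrated in even degrees
and is annihilated by $2$ and by the positive stems. We write $J^{\ev}X$ for the
part of $J^*X$ in even degrees.

\begin{lemma}\label{le:collapse}
Let $J$ be admissible.
\begin{roenumerate}
\item If $U$ is a reduced two-layer complex, then the sequence
\[
0\lra J^*L_2\lra J^*U\lra J^*L_1\lra0
\]
is exact. Collapsing the odd cells of $L_1$, or deleting the odd cells of $L_2$,
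induces an isomorphism of these sequences in even degrees.
\item If $Z$ is a reduced three-layer complex with even ends, then
$J^*Z\to J^*Z_2$ is onto, and there is a filtration
$J^*L_3\subseteq J^*(Z/Z_1)\subseteq J^*Z$ with successive quotients $J^*L_3$,
$J^*L_2$ and $J^*L_1$.
\end{roenumerate}
\end{lemma}

\begin{proof}
A map of finite wedges of spheres which is zero in mod~$2$ homology is zero in
$J$-cohomology. This gives the exact sequence, and the rest of (i) follows from
the five-lemma. For (ii), consider the connecting map $J^*Z_2\to J^{*+1}L_3$. It
vanishes in even degrees because $L_3$ is even. A class of odd degree comes from
$L_2$, because $L_1$ is even, and so it maps to zero because $Z$ is reduced. Now
apply (i) to $Z_2$ and to $Z/Z_1$.
\end{proof}

\section{The upper bound}\label{se:upper}

The construction has two steps. First we show that certain runs of eight cells
can be attached in three layers. Then we interleave such runs to
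obtain~$\RP^\infty$.

\subsection{Eight cells in three layers}

Let $\xi$ be the Hopf line bundle, and let $P(j)$ be the Thom spectrum of $j\xi$
over $\CP^3$, for any integer $j$. It has cells $c_0,\dots,c_3$, where $c_i$ has
dimension $2j+2i$. We use three classical facts. The class of $\xi$ in
$J(\CP^3)$ has order $24$~\cite{AW}. The dual of $P(j)$ is a suspension of
$P(-j-4)$~\cite{A}. Finally, $\xi^{\otimes2}$ and $4\xi$ agree in
$\widetilde{KO}(\CP^3)$. Indeed, this group is infinite cyclic on
$\xi$~\cite{Fu}, so it is detected by $p_1$, and
$p_1(\xi^{\otimes2})=4p_1(\xi)$.

\begin{lemma}\label{le:block}
Let $P(8m-4)\to Q\to P(8m)$ be a cofibre sequence, and number the cells of $Q$ as
$c_0,\dots,c_7$ in order of dimension. Then $Q$ is equivalent to a three-layer
complex with layers
\[
\{c_0,c_1,c_3\},\qquad\{c_2,c_5\},\qquad\{c_4,c_6,c_7\}.
\]
\end{lemma}

\begin{proof}
If $8$ divides $j$, then $j\xi$ has odd order in $J(\CP^3)$, and so the bottom
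cell of $P(j)$ splits off $2$-locally. The top two cells of $P(j)$ form a wedge,
since they are not joined by $\Sq^2$. Therefore $P(j)$ can be built with the two
layers $\{c_1\}$ and $\{c_0,c_2,c_3\}$. By duality, if $j\equiv4\pmod 8$, then
$P(j)$ can be built with the two layers $\{c_0,c_1,c_3\}$ and $\{c_2\}$.

By the octahedral axiom, $Q$ can be built with the four layers
$\{c_0,c_1,c_3\}$, $\{c_2\}$, $\{c_5\}$ and $\{c_4,c_6,c_7\}$. The connecting map
between the middle two lies in $\pi_5S^0=0$, so they merge into a single layer.
\end{proof}

\subsection{Interleaving the odd and even cells}

Define $h(d)$ for $d\geq1$ by the rule $h(d+16)=h(d)+3$ and the following table.
\[
\begin{array}{c|*{16}{c}}
d&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
h(d)&1&2&1&3&2&3&1&4&3&4&2&5&3&4&3&6
\end{array}
\]

\begin{prop}\label{pr:upper}
The spectrum $\RP^n$ is equivalent to a layered complex with one cell in each
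dimension $d=1,\dots,n$, in which the $d$-cell lies in layer $h(d)$.
\end{prop}

The table shows that $h(d)\leq\floor{\frac34\floor{d/4}}+3$ for all $d$, so this
proves the upper bound in Theorem~\ref{th:main}.

\begin{proof}
The circle bundle of $\xi^{\otimes2}$ over $\CP^\infty$ is $\RP^\infty$. This
gives Mahowald's cofibre sequence~\cite[Section~7.2]{C}
\[
\Sigma^{-1}\CP^\infty\lra T\lra\RP^\infty,
\]
where $T$ is the desuspended Thom spectrum of $\xi^{\otimes2}$. It has one cell
in each positive odd dimension.

The cells of $T$ of dimensions $2j+1,\dots,2j+7$ form the desuspended Thom
spectrum of $j\xi\oplus\xi^{\otimes2}$ over $\CP^3$, which is
$\Sigma^{-7}P(j+4)$. So Lemma~\ref{le:block} applies to each run of dimensions
$16m+1,\dots,16m+15$. Stacking these runs gives a model for $T$ in which the
$d$-cell lies in layer $h(d)$.

The cells of $\CP^\infty$ of dimensions $2j,\dots,2j+6$ form $P(j)$, so the lemma
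also applies to each run of dimensions $16m+8,\dots,16m+22$. Below these runs
lies $\CP^3$, which can be built from the $2$-cell followed by the $4$- and
$6$-cells together. Leaving the first layer empty, we get a model for
$\CP^\infty$ in which the $d$-cell lies in layer $h(d)$.

Choose the map $\Sigma^{-1}\CP^\infty\to T$ to be cellular for these models. In
its mapping cone, an even cell of dimension $d'$ is attached to even cells in
earlier layers and to odd cells of dimensions $d<d'$. By the table, $h(d)<h(d')$
whenever $d$ is odd, $d'$ is even and $d<d'$. Thus the mapping cone is layered
by $h$, and so is its $n$-skeleton. Since there is just one cell in each
dimension, a cellular equivalence with $\RP^\infty$ restricts to a mod~$2$
homology isomorphism of $n$-skeleta, and hence to an equivalence of
$n$-skeleta.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:small}]
We have $\floor{3q/4}+3<q+2$ for $q\geq5$. The left side is $6$ for $q=5$ and $7$
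for $q=6$. In the cohomology of $\RP^\infty$ there are chains of non-zero
Steenrod squares through the degrees
\[
3,5,9,10,12,16\qquad\text{and}\qquad7,11,13,17,18,20,24 .
\]
By the ghost lemma, the length of $\RP^n$ is at least $6$ for $n\geq16$ and at
least $7$ for $n\geq24$.
\end{proof}

\section{An operation at height two}\label{se:theta}

This section is divided into three parts. The first introduces two operations
$A$ and $B$. The second finds an eigenvector for their commutator in the
cohomology of $\RP^\infty$ and defines $\theta$. The third estimates $\theta$ on
complexes with three layers.

\subsection{The stabilizer group}

Our reference for $BP$ is~\cite{R}. We use the Hazewinkel generators, for which
$\eta_R(v_1)=v_1+2t_1$ and
\begin{align}
\eta_R(v_2)&=v_2+2t_2-5v_1t_1^2-3v_1^2t_1-4t_1^3,\label{eq:v2}\\
\eta_R(v_3)&\equiv v_3+v_2t_1^4+v_2^2t_1+v_1t_2^2\pmod{(2,v_1^2)}.\label{eq:v3}
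\end{align}
(See \cite[Section~4.3]{R}.) Let $E$ be Morava $E$-theory at height two, with
$E_*=W(\F_4)[[u]][\beta^{\pm1}]$, $|u|=0$ and $|\beta|=2$. We orient it by the
map $BP\to E$ which sends $v_1$ to $u\beta$, $v_2$ to $\beta^3$, and the other
$v_i$ to zero. Write $G$ for its formal group law.

The group $S_2$ of strict automorphisms of the Honda formal group law over $\F_4$
acts on $E$ by ring maps which fix $W(\F_4)$ and fix $\beta$ modulo $(2,u)$;
see~\cite{Re}. For $\gamma\in S_2$, the composite
\[
BP\wedge BP\lra E\wedge E\xrightarrow{1\wedge\gamma}E\wedge E\lra E
\]
induces a map of $BP_*$-algebras $\rho_\gamma\colon BP_*BP\to E_*$ with
$\rho_\gamma\eta_R(v_i)=\gamma(v_i)$. As $\gamma$ varies, the reductions modulo
$(2,u)$ of the elements $\beta^{1-2^i}\rho_\gamma(t_i)$, $i\geq1$, run through
all sequences in~$\F_4$.

Let $M$ be the mod~$2$ Moore spectrum, and put
\[
F=E\wedge M,\qquad R=F_0=\F_4[[u]],\qquad v=u\beta\in F_*=R[\beta^{\pm1}].
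\]
Twice the identity of $M$ factors through the Hopf map, so $2$ is null on $F$ and
on $BP\wedge M$. Both spectra are admissible. The self-map of $F$ given by
multiplication by an element of $E_*$ depends only on the class of that element
in $F_*$. Since $v_1$ is invariant modulo~$2$, each $\gamma\colon F\to F$
commutes with $v$ up to homotopy. By an \dfn{operation} we mean a homogeneous
finite sum $\sum\lambda_\gamma\gamma$ with $\lambda_\gamma\in F_*$. Operations
are graded self-maps of $F$. They commute with $v$ and are closed under
composition.

For $\F_4[v]$-linear maps between $F_*$-modules, we write $P\equiv Q\pmod{v^j}$
if all values of $P-Q$ are divisible by $v^j$. If $P\equiv0\pmod{v^i}$ and
$Q\equiv0\pmod{v^j}$, then $PQ\equiv0\pmod{v^{i+j}}$. A congruence between maps
defined on $F_*$ may be checked on the powers of~$\beta$.

Define $\tau_i=\tau_i(\gamma)\in R$ by $\gamma(\beta)=\tau_0\beta$ and
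$\rho_\gamma(t_i)=\beta^{2^i-1}\tau_i$ in $F_*$, for $i\geq1$. From
\eqref{eq:v2} and \eqref{eq:v3} we get
\begin{equation}\label{eq:tau}
\tau_0^3=1+u\tau_1^2+u^2\tau_1,\qquad
\tau_1+\tau_1^4\equiv u\tau_2^2\pmod{u^2}.
\end{equation}
For each $a\in\F_4$, choose $\delta_a\in S_2$ with $\tau_1\equiv a$, and
$\gamma_a\in S_2$ with $\tau_1\equiv0$ and $\tau_2\equiv a$, all modulo~$u$.
Cubing is injective on $(1+uR)/(1+u^jR)$, so \eqref{eq:tau} gives
\begin{equation}\label{eq:values}
\begin{aligned}
\tau_0(\delta_a)&\equiv1+a^2u&&\pmod{u^3},\\
\tau_1(\gamma_a)&\equiv a^2u&&\pmod{u^2},\\
\tau_0(\gamma_a)&\equiv1+(a+a^2)u^3&&\pmod{u^4}.
\end{aligned}
\end{equation}
Much finer formulas of this kind are due to Beaudry~\cite{B}. Now define
operations
\[
A=\sum_a a^2\delta_a,\qquad A'=\sum_a a\,\delta_a,\qquad
B'=\sum_a a^2\gamma_a,\qquad B=\beta^{-3}(B'+u^2A'),
\]
where the sums are over $\F_4$. For $j>0$, the sum $\sum_a a^j$ is $1$ if $3$
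divides $j$ and is $0$ otherwise. We use this without further comment.

\begin{lemma}\label{le:sphere}
On $F_*$ we have $A\equiv0\pmod{v^2}$ and $B\equiv0\pmod{v^4}$.
\end{lemma}

\begin{proof}
By \eqref{eq:values}, for every integer $n$,
\begin{equation}\label{eq:powers}
\begin{aligned}
\tau_0(\delta_a)^n&\equiv1+na^2u+\tbinom n2au^2&&\pmod{u^3},\\
\tau_0(\gamma_a)^n&\equiv1+n(a+a^2)u^3&&\pmod{u^4}.
\end{aligned}
\end{equation}
So $A\beta^n\equiv0$ and $A'\beta^n\equiv nu\beta^n$ modulo $u^2$, while
$B'\beta^n\equiv nu^3\beta^n$ modulo~$u^4$.
\end{proof}

\subsection{An eigenvector}

Let $y\in E^2\CP^\infty$ be the orientation. The ring
$E^*\RP^\infty_+=E_*[[y]]/([2](y))$ is free over $E_*$, and so
\[
V:=F^*\RP^\infty_+=F_*[[y]]/([2](y)),\qquad [2](y)=vy^2+_G\beta^3y^4 .
\]
The group $S_2$ acts on $V$ by ring automorphisms. Put $x=\beta y$. Then
$\beta\cdot[2](y)=x^2\varphi(x^2)$, where $\varphi(s)\in R[[s]]$ has the form
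$u+s+O(s^2)$. Therefore
\[
\overline V:=V/(\varphi(x^2))\cong\F_4[[x]][\beta^{\pm1}].
\]
In this ring $u=x^2+O(x^4)$, and $R$ is identified with $\F_4[[x^2]]$. The
element $\varphi(x^2)$ is prime in $R[[x]]$ and does not divide $x$. Hence the
ideal $y^2V$ maps isomorphically onto $y^2\overline V=v\overline V$. The ideal
$y^2V$ is preserved by $S_2$, and so is its annihilator $\varphi(x^2)V$. Thus
$S_2$ acts on $\overline V$.

Let $\log(y)=\sum\ell_iy^{2^i}$ be the logarithm of $G$. The recursion
$2\ell_n=\sum_{i<n}\ell_iv_{n-i}^{2^i}$ shows that $2^i\ell_i$ is integral and
congruent to $v_1^{2^i-1}$ modulo~$2$. So the mod~$2$ reduction of $\log'(y)$ is
\[
\Lambda(y)=\sum_{i\geq0}(vy)^{2^i-1}.
\]
Define $w$ to be the element of $y^2V$ whose image in $\overline V$ is
$v\Lambda(y)$. It is a reduced class, and $F_*w$ is a free $F_*$-module.

\begin{prop}\label{pr:eigen}
We have $(AB+BA)w=\lambda w$, where $\lambda\in F_{-6}$ is $v^5$ times a unit.
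\end{prop}

The proof rests on the following description of the action of $S_2$ on $w$.

\begin{lemma}\label{le:cocycle}
For each $\gamma\in S_2$ there is an element $c(\gamma)\in R$ with
$\gamma w=c(\gamma)w$. Moreover,
\[
c(\delta_a)\equiv1+au^2\pmod{u^3},\qquad
c(\gamma_a)\equiv1+(a+a^2)u^3\pmod{u^4}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma]
Put $z=\gamma(y)$. By the definition of the $t_i$, we have $y=g(z)$, where
\[
g(z)=z+_G\rho_\gamma(t_1)z^2+_G\rho_\gamma(t_2)z^4+_G\cdots,
\]
and $\log(g(z))$ is obtained from $\log(z)$ by applying $\gamma$ to its
coefficients. Differentiate and reduce modulo~$2$. The coefficients of $\Lambda$
are invariant, so we find that
\[
\gamma(\Lambda(y))=\Lambda(z)=g'(z)\Lambda(y).
\]
In characteristic two, $g'(z)$ is a power series in $z^2$. Its image $c(\gamma)$
in $\overline V$ therefore lies in $\F_4[[x^2]]=R$. The elements $\gamma w$ and
$c(\gamma)w$ of $y^2V$ have the same image in $\overline V$, so they are equal.

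Now work in $\overline V$ and write $z=y(1+\zeta)$. Since $vy=x^3+O(x^5)$,
\[
c(\gamma)-1=\frac{\Lambda(z)-\Lambda(y)}{\Lambda(y)}=x^3\zeta\,(1+O(x)).
\]
For $\gamma=\delta_a$, the equation $y=g(z)$ gives $\zeta=ax+O(x^2)$. For
$\gamma=\gamma_a$ we have $\tau_1=a^2x^2+O(x^4)$ and $\tau_2=a+O(x^2)$, and the
same equation gives $\zeta=(a^2+a)x^3+O(x^4)$. The two congruences follow, since
$c(\gamma)$ is a power series in~$x^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:eigen}]
The element $\gamma$ multiplies $\beta^nw$ by $\tau_0(\gamma)^nc(\gamma)$. So
\eqref{eq:powers} and the lemma give the following congruences in $F_*w$:
\begin{align*}
A(\beta^nw)&\equiv\bigl(\tbinom n2+1\bigr)v^2\beta^{n-2}w&&\pmod{v^3},\\
A'(\beta^nw)&\equiv nu\beta^nw&&\pmod{v^2},\\
B'(\beta^nw)&\equiv(n+1)u^3\beta^nw&&\pmod{v^4}.
\end{align*}
The last two combine to give $B(\beta^nw)\equiv v^3\beta^{n-6}w\pmod{v^4}$. In
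particular, $A\equiv0\pmod{v^2}$ and $B\equiv0\pmod{v^3}$ on $F_*w$. Hence, modulo
$v^6$,
\[
BAw\equiv v^2B(\beta^{-2}w)\equiv v^5\beta^{-8}w,\qquad
ABw\equiv v^3A(\beta^{-6}w)\equiv0,
\]
the latter because $\binom{-6}{2}=21$ is odd.
\end{proof}

\begin{defn}
Let $\theta=\beta^3(AB+BA+\lambda)\colon F\to F$.
\end{defn}

\begin{lemma}\label{le:diag}
The map $\theta\colon F_*\to F_*$ is injective, with image $v^5F_*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:sphere}, $AB+BA\equiv0\pmod{v^6}$ on $F_*$. So
$\theta=v^5\theta_0$, where $\theta_0$ commutes with $v$ and is congruent modulo
$v$ to multiplication by a unit. As $F_*$ is $v$-adically complete in each
degree, $\theta_0$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:theta}\/ \textup{(ii)}]
Proposition~\ref{pr:eigen} says that $\theta w=0$. The space $\RP^{4q+1}$ is the
sphere bundle of $2q+1$ copies of the pullback of $\xi$ to $\RP^\infty$, up to
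homotopy. By the Gysin sequence, the kernel of $V\to F^*\RP^{4q+1}_+$ is
$y^{2q+1}V$. Further restriction to $\RP^{4q}$ is injective in even degrees,
since $F^{\ev}S^{4q+1}=0$. The image of $v^{q-1}w$ in $\overline V$ is
$v^q\Lambda(y)$, which is $x^{2q}$ times a unit. So $v^{q-1}w$ does not lie in
$y^{2q+1}V$.
\end{proof}

\subsection{Complexes with three layers}

Our goal in this part is the following estimate.

\begin{prop}\label{pr:three}
Let $Z$ be a reduced three-layer complex with even ends. There is a decomposition
$F^{\ev}Z=H_1\oplus H_2\oplus H_3$ of graded $F_*$-modules, with $H_3=F^{\ev}L_3$
and $H_2\oplus H_3=F^{\ev}(Z/Z_1)$, for which the components
$\theta_{ji}\colon H_i\to H_j$ of $\theta$ satisfy
\[
\theta_{11}H_1=v^5H_1,\qquad\theta_{21}H_1\subseteq v^4H_2,\qquad
\theta_{31}H_1\subseteq v^2H_3 .
\]
\end{prop}

We need to know how adjacent layers can be joined. Consider the cocycles
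\[
\eta=t_1,\qquad\nu=t_1^2+v_1t_1,\qquad
\sigma=t_1^4+v_2t_1+v_1t_2+v_1t_1^3+v_1^3t_1
\]
in $BP_*BP/2$. The next lemma is a standard consequence of Novikov's calculation
of the $1$-line. We include the derivation because we need the exact
representatives.

\begin{lemma}\label{le:oneline}
The image of
\[
\Ext^{1,2r}_{BP_*BP}(BP_*,BP_*)\lra\Ext^{1,2r}_{BP_*BP}(BP_*,BP_*/2)
\]
is zero for $r\leq0$. For $r>0$ it is spanned by the class of $v_1^{r-1}\eta$ if
$r$ is odd, of $\nu$ if $r=2$, and of $v_1^{r-4}\sigma$ if $r\geq4$ is even.
\end{lemma}

\begin{proof}[Proof of Lemma]
The source vanishes for $r\leq0$. In the three remaining cases it is
$\mathbb Z_{(2)}/N$, with $N=2$, $4$ and $4r$ respectively; see~\cite{MRW} or
\cite[Theorem~5.2.6]{R}. Put $d=\eta_R-\eta_L$. If $f\in BP_{2r}$ is not divisible
by $2$ and $d(f)/N$ is integral, then $d(f)/N$ represents a generator, because
$d$ is injective in positive degrees. Taking $f=v_1^r$ deals with the first two
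cases.

In the third case take $f=v_1^r+2rv_1^{r-3}v_2$. By the binomial theorem and
\eqref{eq:v2}, we have, modulo $2BP_*BP$,
\begin{align*}
\tfrac1{4r}d(v_1^r)&\equiv\tfrac12v_1^{r-1}t_1+\tfrac{r-1}2v_1^{r-2}t_1^2
  +\tbinom{r-1}3v_1^{r-4}t_1^4,\\
\tfrac12d(v_1^{r-3}v_2)&\equiv\tfrac12v_1^{r-1}t_1+\tfrac12v_1^{r-2}t_1^2
  +v_1^{r-4}(v_2t_1+v_1t_2+v_1t_1^3).
\end{align*}
The sum is integral. It reduces to $v_1^{r-4}\sigma$ if $4$ divides $r$, and to
$v_1^{r-4}\sigma+d(v_1^{r-6}v_2^2)$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:three}]
We begin by choosing a basis. Regard $K=(BP\wedge M)^{\ev}Z$, which is the even
part of $BP_*(M\wedge DZ)$, as a right $BP_*BP$-comodule. It is killed by $2$. By
Lemma~\ref{le:collapse}~(ii) it is free over $BP_*/2$, with a homogeneous basis
adapted to the filtration and indexed by the even cells. The coaction has the
form
\[
m\longmapsto m\otimes1+\sum_{m'}m'\otimes e(m',m),\qquad e(m',m)\in BP_*BP/2,
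\]
where $m'$ runs over the basis elements in later layers than $m$.

By Lemma~\ref{le:collapse}~(i), the extension of comodules formed by two adjacent
layers is unchanged if we remove their odd cells. It is thus the mod~$2$
reduction of the $BP$-cohomology of a two-layer complex with only even cells, and
Lemma~\ref{le:oneline} applies to it. Adding a multiple of $m'$ to $m$ changes
$e(m',m)$ by a coboundary. So we can arrange that, whenever $m'$ is in the layer
immediately after that of $m$, the entry $e(m',m)$ is one of
\begin{equation}\label{eq:list}
0,\qquad\nu,\qquad v_1^{2j}\eta,\qquad v_1^{2j}\sigma\qquad(j\geq0).
\end{equation}
Let $N_\eta$ be the matrix over $\F_2$ which has a $1$ in those of these positions
where $e(m',m)=\eta$, and has zeros elsewhere. Define $N_\sigma$ in the same way.

We claim that
\begin{equation}\label{eq:commute}
N_\eta N_\sigma=N_\sigma N_\eta .
\end{equation}
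Only entries $(m'',m)$ with $m$ in the first layer, $m''$ in the third, and
$e(m'',m)$ of degree $10$ are involved. Work modulo $(2,v_1,v_2,\dots)$, where
$\eta$, $\nu$ and $\sigma$ become $t_1$, $t_1^2$ and $t_1^4$ and the other
elements of \eqref{eq:list} vanish. We have $e(m'',m)=at_1^5+bt_1^2t_2$ with
$a,b\in\F_2$. By coassociativity, its reduced coproduct is
$\sum e(m'',m')\otimes e(m',m)$, summed over the middle layer. This sum does not
involve $t_2$, so $b=0$. The sum is then $a(t_1\otimes t_1^4+t_1^4\otimes t_1)$,
and so both sides of \eqref{eq:commute} have the entry~$a$.

Our basis of $K$ gives a basis of $F^{\ev}Z$ over $F_*$, again by
Lemma~\ref{le:collapse}. Let $H_i$ be spanned by the basis elements in layer $i$.
For $f\in F_*$ we have
\[
\gamma(fm)=\gamma(f)\Bigl(m+\sum_{m'}\rho_\gamma(e(m',m))\,m'\Bigr).
\]
Thus an operation $P=\sum\lambda_\gamma\gamma$ acts by a triangular matrix of
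$\F_4[v]$-linear maps $F_*\to F_*$. Every diagonal entry is the action of $P$ on
$F_*$, and the entry corresponding to $e=e(m',m)$ is
\[
P_e(f)=\sum\lambda_\gamma\,\gamma(f)\,\rho_\gamma(e).
\]

Modulo $v$, the element $\delta_a$ acts trivially on $F_*$, and $\rho_{\delta_a}$
sends $\eta$, $\nu$ and $\sigma$ to $a\beta$, $a^2\beta^2$ and
$(a^4+a)\beta^4=0$. Modulo $v^2$, by \eqref{eq:values}, the element $\gamma_a$
acts trivially on $F_*$, and $\rho_{\gamma_a}$ sends $\eta$, $\nu$ and $\sigma$ to
$a^2v$, $0$ and $(a^2+a)\beta^3v$. Summing over $a$ and recalling
Lemma~\ref{le:sphere}, we obtain
\begin{align*}
A_{ii}&\equiv0\pmod{v^2},&A_{i+1,i}&\equiv\beta N_\eta\pmod v,\\
B_{ii}&\equiv0\pmod{v^4},&B_{i+1,i}&\equiv vN_\sigma\pmod{v^2}.
\end{align*}
It follows that, modulo $v^4$,
\[
(AB+BA)_{21}\equiv A_{22}B_{21}+B_{21}A_{11}
\equiv v(A_{22}N_\sigma+N_\sigma A_{11})=0 .
\]
The last equality holds because $A_{11}$ and $A_{22}$ apply one and the same
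additive map to each coordinate, while $N_\sigma$ has entries in $\F_2$.
Similarly, modulo $v^2$,
\[
(AB+BA)_{31}\equiv A_{32}B_{21}+B_{32}A_{21}
\equiv v\beta(N_\eta N_\sigma+N_\sigma N_\eta)=0
\]
by \eqref{eq:commute}. Multiplication by an element of $F_*$ is diagonal, so this
proves the claims about $\theta_{21}$ and $\theta_{31}$. The claim about
$\theta_{11}$ is Lemma~\ref{le:diag}.
\end{proof}

\section{The lower bound}\label{se:lower}

The proof of the ghost lemma pushes a class off one layer at a time. We do the
same, but after each step we record how divisible the class has become on the
next two layers, and this makes the later steps cheaper. The first part of the
section describes one step, and the second iterates it.

\subsection{Removing one layer}

Form the cofibre sequence
\[
F\xrightarrow{\ \theta\ }F\xrightarrow{\ p\ }Y\xrightarrow{\ \partial\ }\Sigma F .
\]
Since $\theta$ commutes with $v$, we can choose a map $v\colon\Sigma^2Y\to Y$
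which commutes with $p$ and $\partial$. By Lemma~\ref{le:diag},
$\pi_*Y=F_*/v^5$, and so $Y$ is admissible.

Let $U$ be a reduced complex which has two layers, or has three layers and even
ends. By Lemmas~\ref{le:collapse} and~\ref{le:diag}, $\theta$ is injective on
$F^*U$. Hence
\begin{equation}\label{eq:coker}
\partial\text{ vanishes on }Y^*U,\quad\text{and}\quad Y^*U\cong F^*U/\theta F^*U .
\end{equation}

\begin{defn}
Let $U$ be a reduced two-layer complex and let $0\leq t\leq s\leq4$. A class in
$Y^{\ev}U$ \dfn{has type $(s,t)$} if it lies in
$p(v^sF^{\ev}U+v^tF^{\ev}L_2)$.
\end{defn}

By \eqref{eq:coker}, every class has type $(0,0)$. By
Lemma~\ref{le:collapse}~(i), collapsing the odd cells of $L_1$ or deleting the odd
cells of $L_2$ induces an isomorphism on $Y^{\ev}$ under which the classes of type
$(s,t)$ correspond.

\begin{lemma}\label{le:step}
Let $Z$ be a reduced three-layer complex, and let $a\in Y^{\ev}Z$ be a class whose
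restriction to $Z_2$ has type $(s,t)$. Put
\[
j=5-s,\qquad s'=\min(4,t+j),\qquad t'=\min(2,j).
\]
Then $v^ja$ is the image of a class of type $(s',t')$ in $Y^{\ev}(Z/Z_1)$.
\end{lemma}

\begin{proof}
First we reduce to the case in which $Z$ has even ends. Let $O$ be the wedge of
the odd cells in $L_1$. As $Y^{\ev}O=0$, the class $a$ lifts to $Z/O$. Any lift
has type $(s,t)$ on $Z_2/O$, by the remark above. So we may assume that $L_1$ is
even. Next let $Z'\subseteq Z$ be obtained by deleting the odd cells of $L_3$.
Then $Y^{\ev}Z\to Y^{\ev}Z'$ is injective, and
$Y^{\ev}(Z/Z_1)\to Y^{\ev}(Z'/Z_1)$ is an isomorphism under which types
correspond. So the result for $Z'$ implies the result for~$Z$.

Now assume that $Z$ has even ends, and use the decomposition of
Proposition~\ref{pr:three}. By \eqref{eq:coker}, $a=p(r)$ for some
$r=(r_1,r_2,r_3)$. The map $F^{\ev}Z\to F^{\ev}Z_2$ is onto, with kernel $H_3$. So
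by the hypothesis on $a$, after changing $r$ by an element of the image of
$\theta$, we have $r_1\in v^sH_1$ and $r_2\in v^tH_2$. Choose $b\in H_1$ with
$\theta_{11}b=v^jr_1$. Then $v^ja=p(v^jr-\theta b)$, and
\[
v^jr-\theta b=(0,\;v^jr_2-\theta_{21}b,\;v^jr_3-\theta_{31}b)
\in v^{s'}H_2\oplus v^{t'}H_3 .
\]
This is an element of $F^{\ev}(Z/Z_1)$, and its image in $Y^{\ev}(Z/Z_1)$ is the
required class.
\end{proof}

\subsection{Consequences}

Starting from $(0,0)$, the lemma leads through the following types, where each
arrow is labelled by the exponent $j$:
\[
(0,0)\xrightarrow{\,5\,}(4,2)\xrightarrow{\,1\,}(3,1)\xrightarrow{\,2\,}(3,2)
\xrightarrow{\,2\,}(4,2)\xrightarrow{\,1\,}\cdots .
\]
Let $(s_i,t_i)$ be the type reached after $i$ steps, and let $n_i$ be the sum of
the first $i$ labels. Then $n_1=5$, $n_2=6$, $n_3=8$ and $n_{i+3}=n_i+5$ for
$i\geq1$. Therefore $n_{k-2}=\floor{5k/3}$ for $k\geq3$.

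\begin{proof}[Proof of Theorem~\ref{th:theta}\/ \textup{(i)}]
The assertion passes to retracts, so by Lemma~\ref{le:reduced} we may take $X$ to
be a reduced $k$-layer complex. If $k\leq2$, then $\theta$ is injective on $F^*X$.
So assume that $k\geq3$, and let $f\in F^*X$ be a homogeneous class with
$\theta f=0$. Suspending $X$ if necessary, we may assume that $f$ has odd degree.
Then $f=\partial a$ for some $a\in Y^{\ev}X$.

We claim that for $0\leq i\leq k-2$ there is a class $a_i\in Y^{\ev}(X/X_i)$ which
maps to $v^{n_i}a$ and has type $(s_i,t_i)$ on $X_{i+2}/X_i$. Take $a_0=a$. Given
$a_i$ with $i<k-2$, put $Z=X_{i+3}/X_i$ and $j=5-s_i$. By Lemma~\ref{le:step},
the restriction of $v^ja_i$ to $Z$ is the image of a class $b$ of type
$(s_{i+1},t_{i+1})$ on $X_{i+3}/X_{i+1}$. In particular $v^ja_i$ vanishes on
$L_{i+1}$, so it lifts to a class $a'$ on $X/X_{i+1}$. The restriction of $a'$ to
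$X_{i+3}/X_{i+1}$ has the same image in $Y^{\ev}Z$ as $b$ does. The two thus differ
by the coboundary of a class on $L_{i+1}$. By naturality, this coboundary is the
restriction of the corresponding coboundary in $Y^{\ev}(X/X_{i+1})$. Subtracting
the latter from $a'$ gives a lift $a_{i+1}$ of $v^ja_i$ which restricts to $b$.
This proves the claim.

The complex $X/X_{k-2}$ has two layers, so $\partial a_{k-2}=0$ by
\eqref{eq:coker}. Hence $v^{n_{k-2}}f=\partial(v^{n_{k-2}}a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound was proved in Section~\ref{se:upper}. For the lower bound we may
assume that $q\geq1$. Let $k=\len\RP^n$. By Theorem~\ref{th:theta}, the
restriction of $w$ to $\RP^n$ is annihilated by $v^{\floor{5k/3}}$ but not by
$v^{q-1}$. Therefore $5k/3\geq q$.
\end{proof}

\begin{note}
Localization does not increase length. So the lower bound also holds for $\RP^n$
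in the integral stable homotopy category.
\end{note}

The following problem remains open.

\begin{question}
Does $(\len\RP^n)/n$ converge, and if so, to what? By Theorem~\ref{th:main}, all
of its limit points lie between $3/20$ and $3/16$.
\end{question}

\end{document}
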